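# The resonances of the Blaschke cat map from Parseval's identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Slipantschuk, Bandtlow and Just found area-preserving Anosov maps of the torus whose resonances are $0$, $1$, $\lambda^k$ and $\bar\lambda^k$ $(k\ge1)$. Pollicott and Sewell simplified their proof. We give a short direct proof, including multiplicities and semisimplicity, which uses only Parseval's identity, Cauchy's theorem and a convergent product. It yields more: a convergent resonance expansion with explicit coefficients and remainder $O(e^{-cN^2})$. Two supplements recover the operator formulation and treat the other two families of Pollicott and Sewell.

## 1. Statement and background

Let $\mathbb T^2=\{|z|=|w|=1\}$. Every integral over a torus is taken with respect to normalised area, and $\int$ alone means the integral over $\mathbb T^2$. For $|\lambda|<1$ put

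$$
b(z)=b_\lambda(z)=\frac{z+\lambda}{1+\bar\lambda z},\qquad B(z,w)=\big(z\,b(z)\,w,\ b(z)\,w\big).
$$

Write $\lambda_0=1$, and $\lambda_k=\lambda^k$, $\lambda_{-k}=\bar\lambda^k$ for $k\ge1$. An *observable* is a real-analytic function $\mathbb T^2\to\mathbb C$. The correlations of two observables are

$$
C_N(f,g)=\int (f\circ B^N)\,g .
$$

We use the usual definition of resonances (cf. [6]). Suppose that for every $\eta>0$ there is a finite expansion

$$
C_N(f,g)=\sum_{|\rho|\ge\eta}\ \sum_{j\geq0} N^j\rho^N c_{\rho,j}(f,g)+o(\eta^N)
$$

with bilinear forms $c_{\rho,j}$. The *resonances* are the numbers $\rho$ for which some $c_{\rho,j}\ne0$, together with $0$ by convention. A non-zero resonance is *semisimple* if only $j=0$ occurs, and its *multiplicity* is then the rank of $c_{\rho,0}$. Section 3 checks that these notions agree with the operator-theoretic ones. Real observables span all observables, so restricting to them changes nothing.

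**Theorem 1** ([1]; [2, Theorem 2.2]). *The map $B$ is an area-preserving Anosov diffeomorphism with resonances*
$$
\{0,1\}\cup\{\lambda^k,\bar\lambda^k:k\ge1\}.
$$
*Each non-zero resonance $\rho$ is semisimple, of multiplicity $\#\{k\in\mathbb Z:\lambda_k=\rho\}$. Thus it is double if $\rho=\lambda^k=\bar\lambda^k$ for some $k\ge1$, and simple otherwise.*

### Previous proofs

Slipantschuk, Bandtlow and Just [1] showed that the composition operator is compact on an anisotropic Hilbert space of Faure–Roy type [7], and then triangularised it.

The simplest proof I know of is that of Pollicott and Sewell [2], who use a more convenient space. They embed the observables in it, estimate the Taylor coefficients of $b^m$, and combine this with inequalities for a degree function to get a Hilbert–Schmidt bound. They then apply a lemma on spectra of bi-infinite block-triangular operators, whose proof is deferred to a thesis. Spectral theory leads back to correlations.

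Later, Slipantschuk, Bandtlow and Just [3] treated a large class of rational Anosov maps using Hardy spaces on Reinhardt domains. Jain and Phalempin [4] extended the method of [1] to random compositions. Shchetka [5] studied mixing rates of related maps directly, using escape of Fourier modes and Cauchy's formula, and refers to [3] for their resonances.

### What is new

We compute the correlations directly. The proof needs no anisotropic space, compactness, triangular matrix or spectral theory. It gives the following stronger statement, which to my knowledge is also new.

**Theorem 2.** *Let $\lambda\neq0$. There are linear functionals $\Psi_k,\Phi_k$ $(k\in\mathbb Z)$ on observables, given explicitly in (6), with*
$$
\Psi_k(w^j)=\Phi_k(w^{-j})=\delta_{jk}\qquad(j,k\in\mathbb Z)\tag{1}
$$
*and the following property. For all observables $f,g$ there are $A,c>0$ such that $|\Psi_k(f)\Phi_k(g)|\le A^{|k|+1}$ and, as $N\to\infty$,*
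$$
C_N(f,g)=\sum_{k\in\mathbb Z}\lambda_k^N\,\Psi_k(f)\,\Phi_k(g)+O(e^{-cN^2}).\tag{2}
$$
*For $\lambda=0$ we have $C_N(f,g)=\int f\int g+O(e^{-cN^2})$.*

The idea is to apply Parseval's identity at time $N/2$. Every Fourier mode $z^mw^n$ with $m\ne0$ is negligible either in the future or in the past. The remaining modes $w^n$ sum to a geometric series.

Two ingredients are borrowed. The use of holomorphic extensions of the map and its inverse to different bidiscs is central in [3]. The functions $\varphi,\psi$ below are obtained by Koenigs' classical construction [8].

Section 2 is the entire proof of Theorems 1 and 2. It does not depend on the later sections.

## 2. The proof

### Step 1. Orbits in the bidisc

Put $v=1/w$. For $t\ge0$ write $B^t(z,w)=(z_t,w_t)$ and $B^{-t}(z,w)=(y_t,1/v_t)$. Since $B^{-1}(z,w)=(z/w,\ w/b(z/w))$, we have

$$
w_{t+1}=b(z_t)\,w_t,\quad z_{t+1}=z_t\,w_{t+1};\qquad\quad y_{t+1}=y_t\,v_t,\quad v_{t+1}=b(y_{t+1})\,v_t .
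$$

The function $b$ is holomorphic near the closed unit disc and preserves it. So $z_t,w_t$ are holomorphic functions of $(z,w)$, and $y_t,v_t$ are holomorphic functions of $(z,v)$, near the closed unit bidisc.

Given $0<r<1$, choose $s\in[r,1)$ with $|b(z)|\le s$ for $|z|\le r$. On the respective bidiscs of radius $r$, induction gives

$$
|w_t|,\ |v_t|\le r s^t,\qquad |z_t|,\ |y_t|\le r\varepsilon_t,\qquad\text{where }\varepsilon_t=s^{t(t+1)/2}.\tag{3}
$$

Suppose $\lambda\ne0$. Since $b(0)=\lambda$, the factors in

$$
\varphi=w\prod_{t\ge0}\frac{b(z_t)}{\lambda},\qquad \psi=v\prod_{t\ge1}\frac{b(y_t)}{\lambda}\tag{4}
$$

are $1+O(\varepsilon_t)$. As $r$ is arbitrary, $\varphi$ and $\psi$ are holomorphic on the open unit bidisc. The partial products are $\lambda^{-t}w_t$ and $\lambda^{-t}v_t$, and $\sum_{j\ge t}\varepsilon_j=O(\varepsilon_t)$. Hence, uniformly on the bidiscs of radius $r$,

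$$
w_t=\lambda^t\big(\varphi+O(\varepsilon_t)\big),\qquad v_t=\lambda^t\big(\psi+O(\varepsilon_t)\big).\tag{5}
$$

Now let $f,g$ be observables. Fix $r$ so close to $1$ that both are holomorphic near $\{r\le|z|,|w|\le1/r\}$, and let $M$ bound them on this set. Let

$$
\Gamma_+=\{|z|=|w|=r\},\qquad \Gamma_-=\{|z|=|v|=r\}.
$$

For $\lambda\neq0$ and $k\ge0$ define

$$
\Psi_k(f)=\int_{\Gamma_-}f\psi^k,\quad \Phi_k(g)=\int_{\Gamma_+}g\varphi^k,\quad \Psi_{-k}(f)=\overline{\Psi_k(\bar f)},\quad \Phi_{-k}(g)=\overline{\Phi_k(\bar g)},\tag{6}
$$

where $\bar f,\bar g$ are the conjugate observables on $\mathbb T^2$. These numbers are independent of $r$ by Cauchy's theorem, and they grow at most exponentially in $k$. On $z=0$ we have $\varphi=w$ and $\psi=1/w$. So integrating first in $z$, by the mean value property, gives (1).

### Step 2. Parseval's identity at half time

By bilinearity we may take $f,g$ real on $\mathbb T^2$. Let $p=\lfloor N/2\rfloor$ and $q=N-p$. The map $B$ preserves area, because it is the shear $(z,w)\mapsto(z,b(z)w)$ followed by the shear $(z,w)\mapsto(zw,w)$. Therefore $C_N(f,g)=\int(f\circ B^p)(g\circ B^{-q})$. Parseval's identity and a change of variables in each Fourier coefficient give

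$$
C_N(f,g)=\sum_{m,n\in\mathbb Z}F_{m,n}G_{m,n},\qquad F_{m,n}=\int f\,y_p^{-m}v_p^{\,n},\qquad G_{m,n}=\int g\,z_q^{\,m}w_q^{\,n}.
$$

Both factors are bounded by $M$. The terms $(m,n)$ and $(-m,-n)$ are complex conjugates, so it suffices to study $n\ge0$.

- If $m>0$, Cauchy's theorem moves the integral $G_{m,n}$ to $\Gamma_+$. Then (3) gives $|G_{m,n}|\le Mr^{m+n}\varepsilon_q$.
- If $m<0$, it moves the integral $F_{m,n}$ to $\Gamma_-$. Then (3) gives $|F_{m,n}|\le Mr^{|m|+n}\varepsilon_p$.

So all the terms with $m\ne0$ together contribute $O(\varepsilon_p)$.

### Step 3. A geometric series

The term $m=n=0$ is $\int f\int g$, which is the term $k=0$ of (2). For $m=0$ and $n\ge1$, move both integrals. With $H(u)=\sum_{n\ge1}u^n=u/(1-u)$, we get

$$
\sum_{n\ge1}F_{0,n}G_{0,n}=\int_{\Gamma_-}\int_{\Gamma_+}f(x)\,g(x')\,H\big(v_p(x)\,w_q(x')\big)\,dx'\,dx.\tag{7}
$$

If $\lambda=0$, then $v_p=y_pv_{p-1}=O(\varepsilon_p)$, so (7) is $O(\varepsilon_p)$.

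If $\lambda\ne0$, then (5) gives $v_p(x)w_q(x')=\lambda^N\psi(x)\varphi(x')+O(\varepsilon_p)$. For large $N$, both $v_pw_q$ and $\lambda^N\psi\varphi$ lie in the disc $|u|\le\frac12$, where $H$ is Lipschitz. Replace the first by the second and expand $H$ again. Then (7) becomes

$$
\sum_{n\ge1}\lambda^{nN}\,\Psi_n(f)\,\Phi_n(g)+O(\varepsilon_p).
$$

The terms with $n\le-1$ give the complex conjugate, which is the part $k\le-1$ of (2). Since $\varepsilon_p=O(s^{N^2/8})$, Theorem 2 is proved. ∎

### Proof of Theorem 1

Let $\lambda\neq0$. The terms of (2) with $|k|\ge K$ sum to $O(|\lambda|^{KN})$. So (2) is a resonance expansion with no powers of $N$, in which

$$
c_{\rho,0}(f,g)=\sum_{k:\ \lambda_k=\rho}\Psi_k(f)\,\Phi_k(g).
$$

By (1), the rank of this form is the number of its terms. For $\lambda=0$, Theorem 2 shows that the only non-zero resonance is $1$ and that it is simple.

It remains to check the Anosov property, which we do as in [1]. In angular coordinates, with $P=|b'(z)|>0$,

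$$
DB=\begin{pmatrix}1+P&1\\ P&1\end{pmatrix},\qquad (DB)^{-1}=\begin{pmatrix}1&-1\\ -P&1+P\end{pmatrix}.
$$

The first matrix maps the cone $\{\xi_1\xi_2\ge0\}$ strictly into itself, and the second does the same for $\{\xi_1\xi_2\le0\}$. Each expands the $\ell^1$ norm on its cone by a factor at least $1+\min(1,\min P)>1$. These are the hypotheses of the standard cone criterion for a diffeomorphism to be Anosov [9, §6.4]. ∎

**Remark.** The form of the remainder in (2) is optimal. Take $f=z$ and $g=z^{-1}\sum_{j\ge0}(2w)^{-j}$. Every $\Psi_k(f)$ vanishes, since $\psi$ is holomorphic in $(z,v)$ and divisible by $v$. On the other hand,
$$
z_N=z\,w_1\cdots w_N=\lambda^{N(N+1)/2}zw^N+O(z^2),
$$
so $C_N(f,g)=2^{-N}\lambda^{N(N+1)/2}$.

## 3. Supplement: the operator formulation

In [2] the resonances are realised as eigenvalues on certain Hilbert spaces. We recover that statement too, on the same spaces.

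For $\alpha=(m,n)$ write $e_\alpha=z^mw^n$ and $|\alpha|=|m|+|n|$. Let $Q_+=\{mn\ge0\}$ and $Q_-=\{mn<0\}$. For $a>0$, $r=e^{-a}$ and $\kappa\ge1$ put

$$
\omega(m,n)=r^{|m|+|n|/\kappa}\ \text{ on }Q_+,\qquad \omega(m,n)=r^{-|m|-\kappa|n|}\ \text{ on }Q_-.
$$

Let $\mathcal H_{a,\kappa}$ be the space of formal Fourier series with $\|f\|_\omega^2=\sum|\hat f(\alpha)|^2\omega(\alpha)^2<\infty$. Define $\|\cdot\|_{1/\omega}$ in the same way. The space $\mathcal H_a$ of [2] is $\mathcal H_{a,1}$.

**Lemma 3.** *Let $S$ be an area-preserving diffeomorphism of $\mathbb T^2$. Suppose that, for some $\theta<1$,*
$$
\|e_\alpha\circ S\|_\omega\le\theta^{|\alpha|}\|e_\alpha\|_\omega\quad(\alpha\in Q_+),\qquad
\|e_\beta\circ S^{-1}\|_{1/\omega}\le\theta^{|\beta|}\|e_\beta\|_{1/\omega}\quad(\beta\in Q_-).
$$
*Then there is a Hilbert–Schmidt operator $\mathcal C_S$ on $\mathcal H_{a,\kappa}$ with $\mathcal C_Sf=f\circ S$ for all $f\in\mathcal H_{a,\kappa}\cap L^2$.*

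*Proof.* Put $u_{\alpha\beta}=\int(e_\alpha\circ S)\,\overline{e_\beta}=\int e_\alpha\,\overline{e_\beta\circ S^{-1}}$. The operator with this matrix has squared Hilbert–Schmidt norm
$$
\sum_{\alpha,\beta}|u_{\alpha\beta}|^2\,\omega(\beta)^2/\omega(\alpha)^2 .
$$
The terms with $\alpha\in Q_+$ sum to at most $\sum_\alpha\theta^{2|\alpha|}$, and so do the terms with $\beta\in Q_-$. In the remaining terms $|u_{\alpha\beta}|\le1$ and $\omega(\beta)/\omega(\alpha)\le r^{(|\alpha|+|\beta|)/\kappa}$. So the sum is finite.

The identity $\mathcal C_Sf=f\circ S$ holds for trigonometric polynomials. It extends to $f\in\mathcal H_{a,\kappa}\cap L^2$ because the Fourier series of $f$ converges in both spaces. ∎

**Corollary 4.** *For every $a>0$, the operator $\mathcal C_B$ is Hilbert–Schmidt on $\mathcal H_a$, with spectrum $\{0\}\cup\{\lambda_k:k\in\mathbb Z\}$. Each non-zero eigenvalue $\rho$ has algebraic and geometric multiplicity $\#\{k:\lambda_k=\rho\}$.*

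*Proof.* For $m,n\ge0$, the function $e_{m,n}\circ B=z_1^mw_1^n$ is a power series in $(z,w)$, so its $\omega$-norm is its $L^2(\Gamma_+)$ norm. For $m,n\ge1$, the function $e_{m,-n}\circ B^{-1}=y_1^mv_1^n$ is a power series in $(z,v)$ divisible by $zv$, so its $1/\omega$-norm is its $L^2(\Gamma_-)$ norm. By (3), both norms are at most $(rs)^{m+n}$. Complex conjugation covers the other indices, so Lemma 3 applies with $\theta=s$.

Recall the Riesz theory of a compact operator. Its resolvent is meromorphic on $\mathbb C\setminus\{0\}$, and the poles are the non-zero eigenvalues. The rank of the residue is the algebraic multiplicity. The pole is simple exactly when the eigenvalue is semisimple.

Write $\langle h,g\rangle=\sum\hat h(\alpha)\hat g(-\alpha)$. For trigonometric polynomials $f,g$ and large $|\zeta|$,
$$
\big\langle(\zeta-\mathcal C_B)^{-1}f,\,g\big\rangle=\sum_{N\ge0}\zeta^{-N-1}C_N(f,g).
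$$
By Theorem 1, the right side extends meromorphically to $\zeta\ne0$. Its only possible poles are simple ones at the non-zero numbers $\rho=\lambda_k$, with residue $c_{\rho,0}(f,g)$. By (1), this form already attains its rank on trigonometric polynomials; for $\lambda=0$ this is obvious. A bounded operator and its rank are determined by its matrix entries. Applying this to the Laurent coefficients of the resolvent finishes the proof. ∎

## 4. Supplement: the other two families

Pollicott and Sewell also study $T_\lambda(z,w)=(b_\lambda(z)w,\,z)$ and $T_\lambda\circ T_\mu$ [2, Theorems 3.2 and 4.1]. Here we keep their degree function. Lemma 3 replaces their coefficient estimates, and the resolvent argument above replaces their lemma on infinite triangular operators.

Assume that $\kappa>1$ and
$$
s:=\max_{|z|=r}|b_\lambda(z)|<r^{\kappa-1},\tag{8}
$$
and likewise for $\mu$. For any $r$, this holds when $\kappa$ is close to $1$. The hypothesis in [2] is $\max_{|z|=r^2}|b_\lambda|<r^{2(\kappa-1)}$. It implies (8) by Hadamard's three-circles theorem for the radii $r^2,r,1$. Define $\mu_n$ in the same way as $\lambda_n$.

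**Theorem 5.** *On $\mathcal H_{a,\kappa}$ the following hold, with eigenvalues listed by algebraic multiplicity.*

1. *$\mathcal C_{T_\lambda}$ is Hilbert–Schmidt. Its non-zero eigenvalues are the non-zero numbers among $\lambda_m$ $(m\in\mathbb Z)$ and $\pm\sqrt{\lambda_m\lambda_n}$ $(m,n\in\mathbb Z,\ m<n)$.*
2. *$\mathcal C_{T_\lambda\circ T_\mu}=\mathcal C_{T_\mu}\mathcal C_{T_\lambda}$ is trace class. Its non-zero eigenvalues are the non-zero numbers among $\lambda_m\mu_n$ $(m,n\in\mathbb Z)$.*
3. *If no positive power of $\lambda$ is real, all non-zero eigenvalues of $\mathcal C_{T_\lambda}$ are semisimple. If $\lambda\ne0$ is real, the eigenvalue $\lambda$ is not semisimple.*

The last assertion corrects Theorem 3.2 in the arXiv version of [2], which claims semisimplicity for every $\lambda$. We make no claim about semisimplicity for non-real $\lambda$ with a real power.

*Proof.* **Compactness.** We have $T_\lambda^{-1}(z,w)=(1/v,\ z\,b_{\bar\lambda}(v))$, so
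$$
e_{m,n}\circ T_\lambda=(b_\lambda(z)w)^mz^n,\qquad e_{-m,n}\circ T_\lambda^{-1}=v^m\big(z\,b_{\bar\lambda}(v)\big)^n .
$$
For $m,n\ge0$, the $\omega$-norm of the first function is its $L^2$ norm on $\{|z|=r,\ |w|=r^{1/\kappa}\}$. This is at most $(sr^{1/\kappa})^mr^n$. For $m,n\ge1$, the $1/\omega$-norm of the second is its $L^2$ norm on $\{|z|=r,\ |v|=r^\kappa\}$. This is at most $r^{\kappa m}(rs)^n$.

Since $\kappa-1\ge1-1/\kappa$, Lemma 3 applies with $\theta=\max(sr^{1-\kappa},\,r^{1-1/\kappa})<1$. A product of two Hilbert–Schmidt operators is trace class.

**Eigenvalues.** Following [2], give $e_\alpha$ the degree $d(\alpha)=\pm|\alpha|$ for $\alpha\in Q_\pm$. Then $d(n,m)=d(m,n)$, and for $m>0$ this is strictly increasing in $n$. Expanding $b_\lambda^m$ in its Taylor series gives, for $m\ge0$,
$$
e_{m,n}\circ T_\lambda=\lambda_m\,e_{n,m}+\text{terms of higher degree}.\tag{9}
$$
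By conjugation, (9) also holds for $m<0$.

Let $\mathcal C$ be either of the two operators. Let $\Pi_K$ be the projection onto the finite-dimensional span of the $e_\alpha$ with $|d(\alpha)|\le K$, and let $Z_K=\Pi_K\mathcal C\Pi_K$ act on this span. Since $\mathcal C$ never lowers degree, $\Pi_K\mathcal C^N\Pi_K=Z_K^N$. Hence
$$
\Pi_K(\zeta-\mathcal C)^{-1}\Pi_K=(\zeta-Z_K)^{-1}.\tag{10}
$$
A finite-rank operator $R$ has the same rank as $\Pi_KR\Pi_K$ for large $K$. Apply this to the coefficients of the principal part of the resolvent at $\rho\neq0$. It follows that the algebraic multiplicity and semisimplicity of $\rho$ can be read from $Z_K$ for large $K$.

By (9), the finite matrix $Z_K$ is block triangular. Its block-diagonal part is $e_{m,n}\mapsto\lambda_me_{n,m}$ for $T_\lambda$, and $e_{m,n}\mapsto\lambda_m\mu_ne_{m,n}$ for $T_\lambda\circ T_\mu$. This proves assertions 1 and 2.

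**Semisimplicity.** For $T_\lambda$ with $\lambda\ne0$, every diagonal block is diagonalisable. In degree $k\ge0$ the squares of the eigenvalues are $\lambda^k$ and $\bar\lambda^k$. In degree $-k<0$ they are $\lambda^i\bar\lambda^{k-i}$ with $0<i<k$. If no positive power of $\lambda$ is real, different blocks therefore have disjoint spectra, and $Z_K$ is diagonalisable.

Finally, let $\lambda\ne0$ be real and put $\gamma=1-\lambda^2$, so that $b_\lambda(z)=\lambda+\gamma z-\lambda\gamma z^2+\cdots$. Let $V,W,X,Y$ be the real parts of $z/w$, $w$, $z$, $zw$. Then $Z_2$ acts by
$$
V\mapsto\lambda V+\gamma W-\lambda\gamma Y,\qquad W\mapsto X,\qquad X\mapsto\lambda W+\gamma Y,\qquad Y\mapsto\lambda Y .
$$
For $h=\lambda V-(1+\lambda)(\lambda W+X)$ this gives
$$
(Z_2-\lambda)h=-\gamma(1+\lambda+\lambda^2)\,Y\ne0,\qquad (Z_2-\lambda)^2h=0.
$$
By (10), the resolvent of $\mathcal C_{T_\lambda}$ has a pole of order at least two at $\lambda$. ∎

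## References

[1] J. Slipantschuk, O. F. Bandtlow and W. Just, *Complete spectral data for analytic Anosov maps of the torus*, Nonlinearity 30 (2017), 2667–2686.

[2] M. Pollicott and B. Sewell, *Explicit examples of resonances for Anosov maps of the torus*, arXiv:2204.01511; Nonlinearity 36 (2023). Statements and numbering refer to the arXiv version of April 2022.

[3] J. Slipantschuk, O. F. Bandtlow and W. Just, *Resonances for rational Anosov maps on the torus*, arXiv:2211.05925.

[4] S. Jain and M. Phalempin, *Annealed Ruelle-Pollicott resonances*, arXiv:2608.05649.

[5] E. Shchetka, *Mixing rates for analytic observables: toral endomorphisms and Anosov Blaschke deformations*, arXiv:2610.19019.

[6] F. Faure, S. Gouëzel and E. Lanneau, *Ruelle spectrum of linear pseudo-Anosov maps*, J. Éc. polytech. Math. 6 (2019), 811–877.

[7] F. Faure and N. Roy, *Ruelle–Pollicott resonances for real analytic hyperbolic maps*, Nonlinearity 19 (2006), 1233–1252.

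[8] G. Koenigs, *Recherches sur les intégrales de certaines équations fonctionnelles*, Ann. Sci. École Norm. Sup. (3) 1 (1884), supplément, 3–41.

[9] A. Katok and B. Hasselblatt, *Introduction to the Modern Theory of Dynamical Systems*, Cambridge University Press, 1995.
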